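\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\RobRisk}{\mathrm{RobRisk}}
\newcommand{\Bdry}{\mathrm{BoundaryVol}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
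\DeclareMathOperator{\res}{res}

\title{Proper and optimally robust learning of halfspaces\\ under log-concave marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{robust risk} of a classifier at radius $r$ is the probability that an adversary who moves the input by at most $r$ can make it err. Under subgaussian isotropic log-concave marginals on $\R^d$, Lange and Vasilyan showed how to compete with the error of the best halfspace in time $d^{O(\log^2(1/\eps)/\eps^2)}$, using an improper hypothesis of boundary volume $O(r+\eps)$. They left proper learning open.

We give a proper learner. For any $r\ge0$, it returns a halfspace whose robust risk is within $\eps$ of that of the best halfspace. In the setting of Lange and Vasilyan it runs in time $d^{O(1/\eps^2)}$, which matches the statistical query lower bound. With no subgaussian assumption it runs in time $d^{O(\log(1/\eps)/\eps^2)}$. For general log-concave marginals the previous bound was $d^{2^{\poly(1/\eps)}}$, even for improper learning with $r=0$.

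The proof uses the recent solution of the Kannan--Lov\'asz--Simonovits conjecture and has three parts:
\begin{itemize}
\item[a)] a decoupling theorem, showing that a suboptimal normal vector can be improved by a sample from a flow that transports mass inside a slab,
\item[b)] a convex program that approximates plane waves by polynomials in the \emph{weight vector}, whose degree stays low under exponential tails, and
\item[c)] a second convex program that computes the flows, which steer a random walk of $O(1/\eps^2)$ steps.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $\mcD$ be a distribution over $\R^d\times\{\pm1\}$, and let $|\cdot|$ be the Euclidean norm. Two quantities measure how exposed a classifier $h$ is to adversarial perturbations. Its \emph{boundary volume} is
\[
\Bdry_{\mcD,r}(h)=\Pr_{x}[\exists z:\ |z|\le r\text{ and }h(x+z)\ne h(x)],
\]
and its \emph{robust risk} is
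\[
\RobRisk_{\mcD,r}(h)=\Pr_{(x,y)}[\exists z:\ |z|\le r\text{ and }h(x+z)\ne y].
\]
At $r=0$ the robust risk is the classification error $\err_\mcD(h)$. We write $\opt_r$ for the infimum of the robust risk over halfspaces $\sign(w\cdot x-t)$, and $\opt=\opt_0$. Nothing is assumed about the labels.

Under an isotropic log-concave marginal, every halfspace has boundary volume at most $2r$. A \emph{proper} agnostic learner, which returns a halfspace of error $\opt+\eps$, is therefore robust at all radii at once. Efficient learners of this kind have been known for the Gaussian marginal \cite{DKKTZ21,TV26}, but not for general log-concave marginals. The fastest, due to Tikhonov and Vasilyan \cite{TV26}, takes time $d^{O(1/\eps^2)}+(1/\eps)^{O(1/\eps^{2.5})}$.

Lange and Vasilyan \cite{LV25} pointed out that even under a subgaussian assumption, no proper learner for isotropic log-concave marginals was known to run in time $2^{o(d)}$. They gave an improper substitute. For $\eps\ge d^{-1/7}$, it achieves error $\opt+O(\eps)$ and boundary volume $O(r+\eps)$ at a prescribed radius $r$, in time $d^{O(\log^2(1/\eps)/\eps^2)}$. Its robust risk is thus $\opt+O(r+\eps)$, a bound that can exceed $\opt_r$ by $\Omega(r)$.

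Their subgaussian assumption comes from polynomial regression \cite{KKMS08}. Without it, the known degree bounds are exponential. To our knowledge, the best running time for error $\opt+\eps$ under general log-concave marginals has remained $d^{2^{\poly(1/\eps)}}$, with any kind of hypothesis; see the recent account in \cite{DKM26}.

\subsection{Main result}

We give one algorithm (Algorithm~\ref{alg:main}) that is proper, attains the optimal robust risk, and does not need subgaussian tails.

\begin{theorem}[Proper robust learning of halfspaces, informal]\label{thm:informal}
Let $\mcD$ have an isotropic log-concave marginal on $\R^d$, where $d\ge2$. There is an algorithm that takes samples from $\mcD$, a radius $r\ge0$ and an accuracy $\eps\in(0,1/2)$, and with high probability returns a \emph{halfspace} $h$. It has the following guarantees:
\begin{itemize}
\item \textbf{Optimal robust risk:} $\RobRisk_{\mcD,r}(h)\le\opt_r+\eps$. For $r=0$ this says $\err_\mcD(h)\le\opt+\eps$.
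\item \textbf{Small boundary at all radii:} $\Bdry_{\mcD,r'}(h)\le2r'$ for every $r'\ge0$.
\item \textbf{Efficiency:} the time and sample complexity are $d^{O(\log(1/\eps)/\eps^2)}$. If the marginal is subgaussian, they are $d^{O(1/\eps^2)}$.
\end{itemize}
\end{theorem}

For $r=0$, the error guarantee holds for every log-concave marginal, isotropic or not (Corollary~\ref{cor:affine}).

Already for the Gaussian marginal and $\eps\ge d^{-c}$, statistical query algorithms need either tolerance $d^{-\Omega(1/\eps^2)}$ or $2^{d^{\Omega(1)}}$ queries to reach error $\opt+\eps$, even with improper hypotheses \cite{DKPZ21}. So in the setting of \cite{LV25}, our exponent matches the lower bound up to a constant factor. In the Gaussian case the theorem also removes the term $(1/\eps)^{O(1/\eps^{2.5})}$ from the bound of \cite{TV26}. For general log-concave marginals, a factor of $\log(1/\eps)$ separates our exponent from the lower bound. We do not know whether that factor is needed.

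\subsection{Technical overview and intermediate results}

The algorithm maintains a unit vector $e$. Let $w$ be the normal of a nearly optimal halfspace, and write $w=\lambda e+z$ with $z\perp e$. We show that either some halfspace with normal $e$ is nearly optimal, or we can sample a direction that correlates with $z$.

\subsubsection{Decoupling along a tree of slabs}

Suppose that $z\cdot x$ were independent of $(e\cdot x,y)$. Then it would act as a random threshold, and some halfspace with normal $e$ would be as good as the one with normal $w$. We pass from the true distribution to this independent one in stages. We cut space into thin slabs orthogonal to $e$, mix the two labels inside each slab, and then merge neighboring slabs along a binary tree.

By isoperimetry, each of these mixing steps is realized by a vector field $U$ of small norm, which we call a \emph{flow}. The step changes the loss by the flux of $U$ through the decision boundary, and this flux depends on $U$ only through $U\cdot z$.

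\begin{theorem}[Decoupling, informal]
If no halfspace with normal $e$ has robust risk $\opt_r+O(\eps)$, then in some slab of the tree, every flow of nearly minimal norm has a $\poly(\eps)$ fraction of its vectors correlated with $z$. The correlation is at least $\eps\sqrt{\max(\lambda,\eps)\,|z|}$.
\end{theorem}

A direct estimate loses a factor equal to the depth of the tree. To avoid this loss, we show that neighboring slices of a log-concave measure are very close to each other. The proof applies the KLS theorem to many copies of the measure that share one coordinate.

\subsubsection{Polynomial features under exponential tails (Algorithm~\ref{alg:features})}

To compute a flow, we need low-degree substitutes for the plane waves $\exp(\ii v\cdot x/\eps)$ with $|v|\le1$. Taylor polynomials suffice for subgaussian data. For general log-concave data we use the following decomposition.

\begin{lemma}[Subgaussian part of a log-concave vector, informal]
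For $\eta\in(0,1/2)$, every isotropic log-concave $x$ can be written as $Y(x)+Z(x)$. Here $Y$ is $O(\sqrt{\log(1/\eta)})$-subgaussian, and $Z$ is $1$-Lipschitz with $\E[ZZ^T]\preceq\eta^2I$.
\end{lemma}

The vector $Z(x)$ is the expected position of the Langevin diffusion started at $x$, after time $O(\log(1/\eta))$. It can have norm of order $\eta\sqrt d$, but it is negligible in any one direction.

The learner does not know $Y$. Instead, it searches for one polynomial in $v$ for each sample point, and asks these polynomials to nearly satisfy the differential equation of a plane wave. This is a convex program. The Taylor polynomials of $\exp(\ii v\cdot Y/\eps)$ show that it is feasible.

\subsubsection{Computing flows and walking on the sphere (Algorithms~\ref{alg:main} and~\ref{alg:direction})}

Once the features are fixed, being a flow on the sample is another convex constraint. We find a flow of minimal norm, pick one of its vectors $u$ at random, and move to a random unit vector in $\operatorname{span}(e,u)$. With probability $\poly(\eps)$, this lowers the angle to $w$ by $\Omega(\eps^2)$. A walk of $O(1/\eps^2)$ steps therefore succeeds with probability $\eps^{O(1/\eps^2)}$, and we can afford to repeat it.

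\subsection{Verifiable robustness}

Assuming $\mathsf P=\mathsf{BPP}$, Lange and Vasilyan \cite{LV25} certify the robustness of their hypothesis at a given point deterministically, in time $d^{\tilde O(1/\eps^2)}$. A proper learner makes this immediate and unconditional. Given a unit vector $w$, a threshold $t$ and a point $x$, the verifier accepts if $|w\cdot x-t|>r$. This takes $O(d)$ operations and never accepts a point whose label can be changed. It accepts with probability at least $1-2r$ over $x$.

\subsection{Related work}

\noindent\textbf{Adversarially robust learning.}
Lange, Marcussen and Vasilyan \cite{LMV26} extend \cite{LV25} in a different direction. Under the Gaussian marginal, they compete improperly with all functions of bounded boundary profile. Distribution-free robust learning of halfspaces is studied in \cite{MGDS20} for realizable or randomly flipped labels, and in \cite{DKM20} for agnostic labels on bounded data.

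\medskip\noindent\textbf{Other work on learning halfspaces.}
Under log-concave marginals, error $O(\opt)+\eps$ can be reached properly in polynomial time. This is due to \cite{ABL17} for origin-centered halfspaces and to \cite{Zhe26} in general. Diakonikolas, Kane and Ma \cite{DKM26} reach error $(1+c)\opt+\eps$ improperly, with an exponent of $d$ that is exponential in $\poly(1/c)$. They also use isoperimetry to find relevant directions, in their case through moment tensors.

\medskip\noindent\textbf{Sources of the techniques.}
The idea of averaging out an irrelevant component of $w$, so as to get a mixture of halfspaces, comes from the Gaussian proper learner of \cite{DKKTZ21}. Both \cite{DKKTZ21} and \cite{TV26} identify that component from the gradients of a regression polynomial. Smoothing a threshold with a band-limited kernel follows \cite{DKN10}. Our decomposition lemma is an application of the forward--backward martingale argument of Lyons and Zheng \cite{LZ88}. Kothari and Steinhardt \cite{KS17} first derived sum-of-squares moment bounds from a Poincar\'e inequality, and we reuse their argument in degree four. Our estimate for neighboring slices was motivated by the variational formula of Ball, Barthe and Naor \cite{BBN03}. We use two deep results as black boxes: the KLS theorem (Fact~\ref{fact:kls}), whose proofs are recent preprints \cite{BKL26,BK26}, and the certifiability of subgaussian moments (Fact~\ref{fact:dhpt}).

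\section{Preliminaries}

We write $\mu$ for the $\R^d$-marginal of $\mcD$. Expectations and $L^p$ norms are over $(x,y)\sim\mcD$ unless we say otherwise. The letters $C,c$ denote positive absolute constants that may change from line to line. We assume that $d\ge2$ and that $\eps$ is below a sufficiently small absolute constant.

\subsection{Perturbation and robustness model}

\begin{definition}[Margin loss]
Fix $r\ge0$. For $w\in\R^d$ and $t\in\R$, let
\[
L(w,t)=\Pr[y(w\cdot x-t)\le r]\qquad\text{and}\qquad L(w)=\inf_tL(w,t).
\]
\end{definition}

If $\mu$ has a density and $|w|=1$, then $L(w,t)$ is the robust risk of $\sign(w\cdot x-t)$. Hence $\opt_r=\inf_{|w|=1}L(w)$.

\subsection{Distributions}

We call $\mu$ \emph{nearly isotropic} if $|\E x|\le1$ and $\frac12I\preceq\Cov(x)\preceq2I$. Except in Corollary~\ref{cor:affine}, \emph{$\mu$ is always log-concave and nearly isotropic}.

For $\kappa\ge1$, we call $\mu$ \emph{$\kappa$-subgaussian} if $\Pr[|\theta\cdot(x-\E x)|>t]\le2\exp(-t^2/\kappa^2)$ for all unit $\theta$ and all $t\ge0$. The word ``subgaussian'' alone means $\kappa=O(1)$. The learner is given a valid $\kappa$, where $\kappa=\infty$ is always allowed. For a sufficiently large absolute constant $C_0$, we set
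\[
M=C_0\min\{\kappa^2,\ \log(1/\eps)\}.
\]

\subsection{Slab trees and witnesses}

Fix a unit vector $e$ and put $s=e\cdot x$. For an interval $I$, write $\Ind_I=\Ind[s\in I]$ and $\mu(I)=\Pr[s\in I]$. Let $H$ be the integer with $\eps^4/2<2^{-H}\le\eps^4$.

\begin{definition}[Balanced tree]
Partition $\R$ into $2^H$ intervals, called \emph{leaves}, and merge consecutive pairs repeatedly to form a complete binary tree. The intervals in the tree are its \emph{cells}. There are fewer than $4\eps^{-4}$ of them. An internal cell $I$ has a left child $I^-$ and a right child $I^+$. A cell at depth $l$ has \emph{scale} $h=2^{-l}$. The tree is \emph{balanced} if every cell of scale $h$ has $h/2\le\mu(I)\le2h$.
\end{definition}

Each cell has an event $A_I$ and a pair of conjugate exponents $(p,p')$:
\[
\begin{array}{lll}
\text{for an internal cell,}& A_I=\{s\in I^+\},&(p,p')=(2,2);\\[2pt]
\text{for a leaf,}& A_I=\{s\in I,\ y=1\},&(p,p')=(\infty,1).
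\end{array}
\]
Put $\pi_I=\Pr[A_I\mid s\in I]$ and $a_I=\Ind[A_I]-\pi_I\Ind_I$. Then $|a_I|\le\Ind_I$ and $\E[a_I]=0$.

A \emph{test function} is a locally Lipschitz function $f$ on $\R^d$ such that $f$ and $\nabla f$ grow at most polynomially.

\begin{definition}[Transport constant]\label{def:B}
$B_I$ is the least constant such that $|\E[a_If(x)]|\le B_I\|\Ind_I\nabla f\|_{p'}$ for all real test functions $f$.
\end{definition}

\begin{definition}[Witness]\label{def:witness}
A function $g:\R\to[-1,1]$ is \emph{admissible} if
\[
g'(\tau)=\int_{-1/\eps}^{1/\eps}\varphi(\xi)\ee^{\ii\xi\tau}\,d\xi\qquad\text{for some $\varphi$ with }|\varphi|\le1 .
\]
In particular, $|g'|\le2/\eps$ and $|g''|\le1/\eps^2$. A cell $I$ is a \emph{$\gamma$-witness} for $z\in\R^d$ if some admissible $g$ satisfies
\[
|\E[a_I\,g(z\cdot x)]|\ \ge\ 10\gamma B_I\,\|\Ind_I\,g'(z\cdot x)\|_{p'}+\eps^5 .
\]
\end{definition}

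\section{Results and pseudocode of the main algorithm}

The formal version of Theorem~\ref{thm:informal} is as follows.

\begin{theorem}[Correctness and complexity of Algorithm~\ref{alg:main}]\label{thm:main}
Let $\mcD$ have a nearly isotropic log-concave marginal. Let $r\ge0$ and $\delta\in(0,1/2)$. With probability at least $1-\delta$, \textsc{ProperLearn} returns a halfspace $h$ with
\[
\RobRisk_{\mcD,r}(h)\le\opt_r+O(\eps).
\]
Its running time and sample complexity are $d^{O(M/\eps^2)}\poly(\log(1/\delta))$.
\end{theorem}

Theorem~\ref{thm:informal} follows by rescaling $\eps$. The boundary volume bound holds because an isotropic log-concave density on $\R$ is at most $1$ \cite[Section~5]{LoV07}.

\begin{corollary}[Arbitrary log-concave marginals]\label{cor:affine}
Under any log-concave marginal, a halfspace of error at most $\opt+\eps$ can be found with probability $1-\delta$ in time $d^{O(\log(1/\eps)/\eps^2)}\poly(\log(1/\delta))$.
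\end{corollary}

\begin{algorithm}[ht]
\caption{$\textsc{ProperLearn}(\mcD,\eps,\delta,r)$}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} sample access to $\mcD$, accuracy $\eps$, confidence $\delta$, radius $r$
\State \textbf{Output:} a halfspace
\If{$d<1/\eps$}
\State $\mathcal L\gets$ an $\eps^2$-net of the unit sphere of size $(C/\eps^2)^d$.
\Else
\State $\mathcal L\gets\varnothing$ and $N\gets\lceil13/\eps^2\rceil$.
\For{$\lceil2\eps^{-27N}\ln(2/\delta)\rceil$ independent walks}
\State Draw a uniformly random unit vector $e$ and add it to $\mathcal L$.
\For{$N$ steps}
\State Draw $\lceil\eps^{-10}\rceil$ samples. Build a tree by cutting at the $j2^{-H}$-quantiles of their $e\cdot x$.
\State Pick a uniformly random cell $I$ of the tree.
\State $u\gets\textsc{FindDirection}(\mcD,e,I)$. \hfill(See Algorithm~\ref{alg:direction})
\State Replace $e$ by a uniformly random unit vector in $\operatorname{span}(e,u)$ and add it to $\mathcal L$.
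\EndFor
\EndFor
\EndIf
\State Draw $C(d+\log(1/\delta))/\eps^2$ samples, and let $\widehat L$ be their empirical margin loss.
\State \Return $\sign(e\cdot x-t)$ for the pair $(e,t)\in\mathcal L\times\R$ that minimizes $\widehat L(e,t)$.
\end{algorithmic}
\end{algorithm}

The analysis rests on two theorems. The first is geometric and is proved in Appendix~\ref{app:witness}. The second is algorithmic and is proved in Appendices~\ref{app:features} and~\ref{app:direction}.

\begin{theorem}[Existence of a witness]\label{thm:witness}
There is an absolute constant $C_1$ with the following property. Let $e,w$ be unit vectors with $\lambda=e\cdot w\ge0$ and $L(e)>L(w)+C_1\eps$. Let $z=w-\lambda e$. Then every balanced tree for $e$ contains a $\gamma$-witness for $z$, where
\[
\gamma=\eps\sqrt{\max(\lambda,\eps)\,|z|}.
\]
\end{theorem}

\begin{theorem}[Correctness of Algorithm~\ref{alg:direction}, \textsc{FindDirection}]\label{thm:direction}
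\textsc{FindDirection} uses $(d/\eps)^{O(M/\eps^2)}$ time and samples, and returns a unit vector $u$. Suppose that $I$ is a cell of a balanced tree for $e$ and is a $\gamma$-witness for $z$, where $|z|\le1$ and $0<\gamma\le1$. Then $|u\cdot z|>\gamma$ with probability at least $\eps^{20}/2$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We now deduce the main theorem and its corollary from these two results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a unit vector $w$ with $L(w)\le\opt_r+\eps$. We first show that, with probability at least $1-\delta/2$, some $e\in\mathcal L$ has $L(e)\le L(w)+O(\eps)$.

If $d<1/\eps$, take $e\in\mathcal L$ with $|e-w|\le\eps^2$. Since $w\cdot x$ has a bounded density, for every $t$ we have
\[
L(e,t)\le L(w,t)+C\eps+\Pr[|(e-w)\cdot x|>\eps]\le L(w,t)+C\eps .
\]

Now let $d\ge1/\eps$. Call $e$ \emph{good} if $L(e)\le L(w)+C_1\eps$. Consider a step that starts from a vector $e$ that is not good and makes an angle $\theta\le\pi/2$ with $w$. Let $\lambda=\cos\theta$, let $z=w-\lambda e$, so that $|z|=\sin\theta>0$, and let $\gamma$ be as in Theorem~\ref{thm:witness}.

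By the Dvoretzky--Kiefer--Wolfowitz inequality, the tree is balanced with probability at least $0.9$. Given this, the chosen cell is a $\gamma$-witness for $z$ with probability at least $\eps^4/4$. Given that, $|u\cdot z|>\gamma$ with probability at least $\eps^{20}/2$.

Suppose all three events occur. Since $z\perp e$, the span of $e$ and $u$ is a plane, and the projection of $w$ onto it has squared norm at least $\lambda^2+\gamma^2$. Let $\theta-\Delta$ be the angle between $w$ and this plane. Then
\[
\eps^2\max(\lambda,\eps)\,|z|=\gamma^2\le\int_{\theta-\Delta}^{\theta}2\sin t\cos t\,dt\le2|z|(\lambda+\Delta)\Delta .
\]
Either $\Delta>\eps$, or $\lambda+\Delta\le2\max(\lambda,\eps)$. In both cases $\Delta\ge\eps^2/4$. With probability $\eps^2/(8\pi)$, the new vector $e$ is within angle $\eps^2/8$ of the projection of $w$. Altogether, with probability at least $\eps^{27}$, the step lowers the angle to $w$ by at least $\eps^2/8$.

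A walk starts at an angle of at most $\pi/2$ with probability $1/2$, and $N\eps^2/8>\pi/2$. So each walk visits a good vector with probability at least $\eps^{27N}/2$. All walks fail with probability at most $\delta/2$.

The sets $\{(x,y):y(e\cdot x-t)\le r\}$ form a class of VC dimension $O(d)$. Hence, with probability $1-\delta/2$, we have $|\widehat L(e,t)-L(e,t)|\le\eps$ for all $e$ and $t$. The returned halfspace then has robust risk $\opt_r+O(\eps)$.

It remains to bound the running time. If $d<1/\eps$, the net has size $2^{O(\log(1/\eps)/\eps)}\le d^{O(1/\eps^2)}$. If $d\ge1/\eps$, there are $\eps^{-O(1/\eps^2)}\log(1/\delta)\le d^{O(1/\eps^2)}\log(1/\delta)$ steps, and each costs $(d/\eps)^{O(M/\eps^2)}\le d^{O(M/\eps^2)}$. For each $e\in\mathcal L$, the best threshold is found by sorting.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Classification error and the class of halfspaces are affinely invariant. Almost surely, $d+1$ samples span the affine hull of the support, and we restrict to that subspace. If it has dimension at most one, we minimize the empirical error directly.

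Otherwise, we whiten the data using the empirical mean and covariance of $\poly(d)$ samples. Log-concave variables have bounded kurtosis, so by Chebyshev's inequality the result is nearly isotropic with probability at least $0.9$. We then run \textsc{ProperLearn} with $r=0$, accuracy $c\eps$ and constant confidence. Finally, we repeat the whole procedure $O(\log(1/\delta))$ times and select the best output on a fresh sample.
\end{proof}

\appendix

\section{Further preliminaries}

\subsection{Facts about log-concave distributions}

Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem), and so are their restrictions to convex sets.

\begin{fact}[The KLS theorem {\cite[Theorem~1.1]{BKL26}, \cite{BK26}}]\label{fact:kls}
Let $\nu$ be a log-concave probability measure on a Euclidean space of any dimension, with covariance at most $\sigma^2I$. Then every test function $f$ satisfies
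\[
\Var_\nu f\le C\sigma^2\,\E_\nu|\nabla f|^2\qquad\text{and}\qquad\E_\nu|f-\E_\nu f|\le C\sigma\,\E_\nu|\nabla f| .
\]
\end{fact}

The cited papers state the first inequality for isotropic measures, and a linear change of variables gives the form above. For log-concave measures the two inequalities are equivalent up to absolute constants \cite{Mil09}.

Fix orthonormal vectors $e,e'$. Let $\rho$ and $F$ be the density and distribution function of $s=e\cdot x$. Let $\omega$ be the joint density of $(e\cdot x,e'\cdot x)$. Put
\[
q(s)=\min\{F(s),1-F(s)\}\qquad\text{and}\qquad\bar\omega(s)=\sup_\tau\omega(s,\tau).
\]
We only consider values of $s$ with $q(s)>0$. Derivatives of convex and concave functions are right derivatives. The \emph{oscillation} of a function on a set is its supremum there minus its infimum.

\begin{fact}[Low-dimensional marginals; see {\cite[Section~5]{LoV07}} and \cite{Bob96}]\label{fact:lowdim}
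We have $\omega(s,\tau)\le C\ee^{-c(|s|+|\tau|)}$ everywhere, and $\omega\ge c$ on the disc of radius $c$ around the mean. In particular, $\rho\le C$. The function $\rho\circ F^{-1}$ is concave on $(0,1)$.
\end{fact}

\begin{claim}[Slices of a log-concave measure]\label{clm:slices}
The following hold.
\begin{itemize}
\item[(a)] $\rho\ge cq$ and $|(\log\rho)'|\le\rho/q$. Hence the oscillation of $\log\rho$ on an interval $J$ is at most $\mu(J)/\inf_Jq$.
\item[(b)] For every unit $\theta$, we have $\Pr[|\theta\cdot x|>t\mid s]\le C\ee^{-ct}/q(s)$. For every interval $J$ of positive mass, $\Cov(x\mid s\in J)\preceq C\log^2(2/\sup_Jq)\,I$.
\item[(c)] For $\alpha>0$, we have $\int_{\{q\le\alpha\}}\bar\omega\le C\sqrt\alpha$. Consequently $\int\bar\omega\log^2(2/q)\le C$.
\end{itemize}
\end{claim}

\begin{proof}
(a) The function $\mathcal J=\rho\circ F^{-1}$ is positive and concave, with supremum at least $c$. Therefore $\mathcal J(\alpha)\ge c\min(\alpha,1-\alpha)$ and $|\mathcal J'(\alpha)|\le\mathcal J(\alpha)/\min(\alpha,1-\alpha)$. Now use $(\log\rho)'=\mathcal J'\circ F$.

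(b) Choose $e'$ so that $\theta\in\operatorname{span}(e,e')$. The probability is at most
\[
\frac1{\rho(s)}\int_{|s|+|\tau|>t}\omega(s,\tau)\,d\tau\le\frac{C\ee^{-ct}}{q(s)}.
\]
This gives $\E[(\theta\cdot x)^2\mid s]\le C\log^2(2/q(s))$. Given $s\in J$, the variable $F(s)$ is uniform on an interval, and $q(s)$ is a nonnegative concave function of it. So $\Pr[q(s)\le\alpha\sup_Jq\mid s\in J]\le\alpha$. Averaging over $s\in J$ gives the covariance bound.

(c) Translate so that the mean is zero, and let $t\in(0,1/2]$. Let $c_1$ be the radius in Fact~\ref{fact:lowdim}. On the segment $(1-t)(s,\tau)+t(\{0\}\times[-c_1,c_1])$, log-concavity gives $\omega\ge\min\{\omega(s,\tau),c\}$. As $\omega$ is bounded, this is at least a constant multiple of $\omega(s,\tau)$. Integrating over the segment yields $\rho((1-t)s)\ge ct\,\bar\omega(s)$. For $s_0\ge0$, it follows that
\[
\int_{s_0}^\infty\bar\omega\le\int_{s_0}^{s_0/(1-t)}C\ee^{-cs}\,ds+\frac Ct\int_{s_0/(1-t)}^\infty\rho((1-t)s)\,ds\le Ct+\frac Ct\bigl(1-F(s_0)\bigr).
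\]
If $\alpha$ is below a small constant, then $s_0=F^{-1}(1-\alpha)$ is nonnegative, and we take $t=\sqrt\alpha$. The left tail is symmetric. For larger $\alpha$, use $\int\bar\omega\le C$. The last assertion follows by summing over dyadic values of $\alpha$.
\end{proof}

\subsection{Pseudo-expectations}

Throughout the algorithmic part we set
\[
\eta=\eps^{20},\qquad k=\lceil250M/\eps^2\rceil,\qquad n=\lceil(d/\eps)^{C_2k}\rceil,
\]
where $C_2$ is a sufficiently large absolute constant. Polynomials are in a real variable $v\in\R^d$ and may have complex coefficients.

A \emph{pseudo-expectation} is a linear functional $\pE$ on real polynomials of degree at most $4k+4$ such that
\[
\pE1=1,\qquad\pE[Q^2]\ge0,\qquad\pE[(1-|v|^2)Q^2]\ge0
\]
for all real $Q$ for which these are defined. Evaluation at a point of the unit ball is an example. Optimizing a linear function over all pseudo-expectations is a semidefinite program of size $d^{O(k)}$.

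On polynomials of degree at most $2k+2$, the quantity $\|Q\|_{\pE}=(\pE|Q|^2)^{1/2}$ is a seminorm and satisfies the Cauchy--Schwarz inequality. The definition gives $\pE|v|^{2j}\le1$ and $\|(u\cdot v)Q\|_{\pE}\le|u|\,\|Q\|_{\pE}$, whenever the degrees permit. So every monomial has seminorm at most $1$, and $\|Q\|_{\pE}$ is at most the $\ell_1$ norm of the coefficients of $Q$. For real $Q$, the same bound holds for $|\pE Q|$.

For vectors $u_1,\dots,u_n$, write $\|u\|_2=(\frac1n\sum_i|u_i|^2)^{1/2}$ and $\|u\|_\infty=\max_i|u_i|$. If $|\alpha_i|\le1$ and $\deg Q_i\le k$, then the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:mult}
\Bigl\|\frac1n\sum_i\Bigl(\alpha_i-\frac{\ii}{\eps}\,u_i\cdot v\Bigr)Q_i\Bigr\|_{\pE}\le\Bigl(1+\frac{\|u\|_2}\eps\Bigr)\Bigl(\frac1n\sum_i\|Q_i\|_{\pE}^2\Bigr)^{1/2}.
\end{equation}

\begin{fact}[Certifiable subgaussianity {\cite[Theorem~1.6]{DHPT25}}]\label{fact:dhpt}
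If $x$ is $\kappa$-subgaussian, then for every integer $j\ge1$ the polynomial $(C\kappa^2j)^j|v|^{2j}-\E(v\cdot(x-\E x))^{2j}$ is a sum of squares.
\end{fact}

\section{Existence of a witness}\label{app:witness}

Fix a unit vector $e$ and a balanced tree for it. For a cell $I$ of scale $h$, put $K=\log(4/h)$ and $q_I=\inf_Iq$. Write $\E_I$ and $\Var_I$ for expectation and variance given $s\in I$. Call $I$ \emph{inner} if $q_I\ge h$, and \emph{outer} otherwise. There are at most four outer cells at each scale.

\subsection{Bounding the transport constants}

Let $\Delta_I$ be the least constant such that every test function $f$ satisfies
\[
\Var_I\bigl(\E[f\mid s]\bigr)\le\Delta_I^2\,\E_I|\nabla f|^2 .
\]

\begin{claim}[Single cells]\label{clm:single}
If $I$ is a leaf, then $B_I\le C\log(2/q(s))$ for every $s\in I$. If $I$ is internal and has scale $h$, then $B_I\le\sqrt{2h}\,\Delta_I$ and $\Delta_I\le CK$. In all cases, $B_I\le C\log(1/\eps)$.
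\end{claim}

\begin{proof}
Given $s\in I$, the vector $x$ is log-concave. By Claim~\ref{clm:slices}(b), Fact~\ref{fact:kls} applies to it with $\sigma=C\log(2/\sup_Iq)$. Since $\mu(I)\ge h/2$, we have $\sup_Iq\ge h/4$, so $\sigma\le CK$. For a leaf,
\[
|\E[a_If]|\le\mu(I)\,\E_I|f-\E_If|\le C\sigma\|\Ind_I\nabla f\|_1 .
\]
For an internal cell, $a_I$ is a function of $s$. Hence
\[
|\E[a_If]|\le\mu(I)\Var_I\bigl(\E[f\mid s]\bigr)^{1/2}\le\sqrt{\mu(I)}\,\Delta_I\|\Ind_I\nabla f\|_2 .
\]
Finally, $\Var_I(\E[f\mid s])\le\Var_If$ gives $\Delta_I\le C\sigma$.
\end{proof}

There are $1/h$ cells of scale $h$. The next lemma shows that, on average, the bound $\Delta_I\le CK$ can be improved by a factor of nearly $h$.

\begin{lemma}[Neighboring slices are close]\label{lem:sum}
The sum of $\Delta_I$ over the cells of scale $h$ is at most $CK^2$.
\end{lemma}

\begin{proof}
The outer cells contribute at most $CK$, so let $I$ be inner. Extend $I$ on each side by an interval of mass $q_I/2$, and call the result $\tilde I$. We have $q\ge q_I/2$ on $\tilde I$, and $\mu(\tilde I)\le3q_I$. By Claim~\ref{clm:slices}(a), the oscillation of $\log\rho$ is at most $6$ on $\tilde I$ and at most $2h/q_I$ on $I$. In particular, each of the two added intervals has length at least $c|I|q_I/h$, where $|I|$ is the length of $I$.

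\medskip\noindent\textbf{The conditional mean moves slowly.}
Let $\bar x(s)=\E[x\mid s]$ and let $\theta$ be a unit vector. Let $R$ be a sufficiently large constant multiple of $K$. By Claim~\ref{clm:slices}(b), for all $s\in\tilde I$ we have $|\theta\cdot\bar x(s)|\le R/2$ and $\E[(R+\theta\cdot x)_-\mid s]\le h$. So on $\tilde I$ the function
\[
\Gamma(s)=\E[(R+\theta\cdot x)_+\mid s]
\]
is within $h$ of $R+\theta\cdot\bar x(s)$, and it takes values in $[R/2,2R]$.

By Pr\'ekopa's theorem, $\log(\rho\Gamma)$ is concave. Its oscillation on $\tilde I$ is at most $C$. Concavity then bounds the absolute value of its slope on $I$ by $Ch/(|I|q_I)$. Subtracting $\log\rho$, we see that $\log\Gamma$ has oscillation at most $Ch/q_I$ on $I$. As $\theta$ was arbitrary,
\begin{equation}\label{eq:mean}
|\bar x(s)-\bar x(s')|\le CKh/q_I\qquad\text{for all }s,s'\in I .
\end{equation}

\medskip\noindent\textbf{Copies that share a coordinate.}
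Let $\psi=-\log\rho$, and let $s_1<s_2$ be the endpoints of $I$. Put
\[
D_I=|I|\,\bigl(\psi'(s_2)-\psi'(s_1)\bigr)\qquad\text{and}\qquad\psi_0(s)=\psi(s_1)+\psi'(s_1)(s-s_1).
\]
By convexity, $0\le\psi-\psi_0\le D_I$ on $I$. By Claim~\ref{clm:slices}(a), $D_I\le Ch/q_I\le C$. Set $m=\lceil1/(D_I+h^2)\rceil$, so that $mD_I\le C$.

Draw $s\in I$ from the law $\nu$ whose density is proportional to $\ee^{-m(\psi-\psi_0)}$. Given $s$, draw $X_1,\dots,X_m$ independently from $\mu$ conditioned on $e\cdot x=s$. Both $\nu$ and the law of $e\cdot x$ given $e\cdot x\in I$ have densities within constant factors of the uniform density on $I$.

The tuple $(X_1,\dots,X_m)$ lies in the subspace $\{e\cdot X_1=\dots=e\cdot X_m\}$ of $\R^{md}$. Its density there is proportional to
\[
\Ind[s\in I]\,\ee^{m\psi_0(s)}\prod_{j=1}^m\frac{d\mu}{dx}(X_j),
\]
which is log-concave because $\psi_0$ is affine. If $\sum_j|\theta_j|^2=1$, then $|\sum_j\theta_j|^2\le m$. So Claim~\ref{clm:slices}(b) and \eqref{eq:mean} give
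\[
\Var\Bigl(\sum_j\theta_j\cdot X_j\Bigr)=\sum_j\E_\nu\Var(\theta_j\cdot x\mid s)+\Var_\nu\Bigl(\sum_j\theta_j\cdot\bar x(s)\Bigr)\le CK^2\Bigl(1+\frac{mh^2}{q_I^2}\Bigr).
\]
Apply Fact~\ref{fact:kls} to the function $\sum_jf(X_j)$. Its gradient within the subspace has squared norm at most $\sum_j|\nabla f(X_j)|^2$. We obtain
\[
m^2\Var_\nu\bigl(\E[f\mid s]\bigr)\le\Var\Bigl(\sum_jf(X_j)\Bigr)\le CK^2\Bigl(1+\frac{mh^2}{q_I^2}\Bigr)\,m\,\E|\nabla f(X_1)|^2 .
\]
Replacing $\nu$ by the conditional law of $e\cdot x$ costs a constant factor on each side. Since $1/m\le D_I+h^2$, we conclude that
\begin{equation}\label{eq:Delta}
\Delta_I\le CK\bigl(\sqrt{D_I}+h/q_I\bigr).
\end{equation}

\medskip\noindent\textbf{Summing over the cells.}
Group the inner cells according to the number $b\in\{h,2h,4h,\dots\}$ with $b\le q_I<2b$, and according to whether $q_I=F(s_1)$. There are $O(K)$ groups. Each group consists of at most $Cb/h$ consecutive cells. Their union has mass at most $3b$, and $q\ge b$ on it.

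By Claim~\ref{clm:slices}(a), on this union $\rho$ is within a constant factor of some value $\rho_0$, and $|\psi'|\le C\rho_0/b$. Each cell of the group therefore has length at most $Ch/\rho_0$. The increments of $\psi'$ are nonnegative and telescope, so $\sum D_I\le Ch/b$ over the group. By Cauchy--Schwarz, $\sum\sqrt{D_I}\le C$. We also have $\sum h/q_I\le C$. By \eqref{eq:Delta}, each group contributes at most $CK$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:witness}}

The hypothesis implies $e\ne w$, so $\beta=|z|$ is positive. Put $\bar\lambda=\max(\lambda,\eps)$, and define $\omega$ using $e'=z/\beta$. We will construct admissible functions $g_I$ such that, with $W_I=\|\Ind_I\,g_I'(z\cdot x)\|_{p'}$,
\begin{align}
L(e)&\le L(w)+C\eps+\sum_I|\E[a_I\,g_I(z\cdot x)]|,\label{eq:decouple}\\
\sum_IB_IW_I&\le C/\sqrt{\bar\lambda\beta}.\label{eq:flux}
\end{align}
These two bounds prove the theorem. Indeed, if no cell is a $\gamma$-witness, then the sum in \eqref{eq:decouple} is at most $10\gamma\sum_IB_IW_I+4\eps^{-4}\eps^5\le C\eps$. This contradicts the hypothesis when $C_1$ is large enough.

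\subsubsection{Decoupling: proof of \eqref{eq:decouple}}

Choose $t$ with $L(w,t)\le L(w)+\eps$. Let $\zeta$ be a random variable with density proportional to $(\sin(\zeta/4)/\zeta)^4$. Then $\E|\zeta|\le C$, and the characteristic function of $\zeta$ vanishes outside $[-1,1]$. For $y\in\{\pm1\}$, define the smoothed loss
\[
\ell_y(\tau)=\Pr_\zeta[y(\tau-t-\eps\zeta)\le r].
\]
Up to sign, $\ell_y'$ is a translate of the density of $\eps\zeta$. So $\int|\ell_y'|=1$, and $\ell_y$ is admissible with $|\varphi|\le1/(2\pi)$. Since $w\cdot x$ has a bounded density,
\begin{equation}\label{eq:smooth}
\E\,\ell_y(w\cdot x)=\E_\zeta L(w,t+\eps\zeta)\le L(w)+C\eps .
\end{equation}

Given $(x,y)$, let $x^{(l)}$ be a fresh draw from $\mu$, conditioned on $e\cdot x^{(l)}$ lying in the same depth-$l$ cell as $s=e\cdot x$. Put $G_I(\tau)=\E_I[\ell_y(\lambda s+\tau)]$ and
\[
S_l=\E\,\ell_y(\lambda s+z\cdot x^{(l)})=\sum_{I\text{ of depth }l}\E[\Ind_I\,G_I(z\cdot x)].
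\]

\noindent\textbf{The root.}
The point $x^{(0)}$ is independent of $(x,y)$. So $S_0$ is an average of values $L(\lambda e,t')$, with $t'=t+\eps\zeta-z\cdot x^{(0)}$. If $\lambda>0$, then $r/\lambda\ge r$ gives $L(\lambda e,t')\ge L(e,t'/\lambda)\ge L(e)$. If $\lambda=0$, then $L(0,t')\ge\min\{\Pr[y=1],\Pr[y=-1]\}\ge L(e)$. Hence
\begin{equation}\label{eq:root}
L(e)\le S_0 .
\end{equation}

\noindent\textbf{Internal cells.}
Put $g_I=G_{I^+}-G_{I^-}$, which is admissible. Since $G_I=\pi_IG_{I^+}+(1-\pi_I)G_{I^-}$, we have $\Ind_{I^+}G_{I^+}+\Ind_{I^-}G_{I^-}-\Ind_IG_I=a_Ig_I$. Thus, for $l<H$,
\begin{equation}\label{eq:level}
S_{l+1}-S_l=\sum_{I\text{ of depth }l}\E[a_I\,g_I(z\cdot x)].
\end{equation}

\noindent\textbf{Leaves.}
For a leaf $I$, let $s_I$ be the point of its closure nearest to $0$. Let $\hat s=s_I$ when $s\in I$. We always have $|s-\hat s|\le|s|$. If $s\in I$ and $|s|\le\eps^{-2}$, then $|s-\hat s|$ is at most the length of $I\cap[-\eps^{-2},\eps^{-2}]$. Therefore
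\begin{equation}\label{eq:round}
\E|s-\hat s|\le2\eps^4\cdot2\eps^{-2}+\eps^2\,\E[s^2]\le C\eps^2 .
\end{equation}
Since $|\ell_y'|\le2/\eps$, replacing $s$ by $\hat s$ changes both $S_H$ and $\E\,\ell_y(\lambda s+z\cdot x)=\E\,\ell_y(w\cdot x)$ by at most $C\eps$. Put $g_I(\tau)=(\ell_1-\ell_{-1})(\lambda s_I+\tau)$, which is admissible. Conditioning on the leaf gives
\[
\E\,\ell_y(\lambda\hat s+z\cdot x)-\E\,\ell_y(\lambda\hat s+z\cdot x^{(H)})=\sum_{\text{leaves }I}\E[a_I\,g_I(z\cdot x)].
\]
Together with \eqref{eq:smooth}, \eqref{eq:root} and \eqref{eq:level}, this proves \eqref{eq:decouple}.

\subsubsection{Bounding the total flux: proof of \eqref{eq:flux}}

\noindent\textbf{Internal cells.}
Let $I$ have scale $h$, and put $\rho_I=\sup_I\rho$. Given $s\in I^\pm$, the density of $s$ is at most $4\rho_I/h$. Hence
\[
\int|g_I'|\le2\qquad\text{and}\qquad\sup|g_I'|\le C\min\Bigl\{\frac1\eps,\frac{\rho_I}{h\lambda}\Bigr\}.
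\]
The measure $J\mapsto\Pr[s\in I,\ z\cdot x\in J]$ has density at most $\beta^{-1}\int_I\bar\omega$. We have $\int_I\bar\omega\le C$, and we claim that also
\[
\rho_I\int_I\bar\omega\le C\sqrt h .
\]
For an inner cell, Claim~\ref{clm:slices}(a) shows that the left side is at most $C\rho_I|I|\le Ch$. For an outer cell, $q\le3h$ on $I$, and Claim~\ref{clm:slices}(c) applies. It follows that
\[
W_I^2\le\frac C\beta\min\Bigl\{\frac1\eps,\frac1{\lambda\sqrt h}\Bigr\}\le\frac{C}{\beta\bar\lambda\sqrt h}.
\]
By Claim~\ref{clm:single} and Lemma~\ref{lem:sum}, the internal cells of scale $h$ contribute at most $Ch^{1/4}\log^2(4/h)/\sqrt{\bar\lambda\beta}$ to \eqref{eq:flux}. The sum over $h=1,\frac12,\frac14,\dots$ is at most $C/\sqrt{\bar\lambda\beta}$.

\medskip\noindent\textbf{Leaves.}
Let $\chi=|\ell_1'|+|\ell_{-1}'|$. This function has integral $2$ and is $2/\eps^2$-Lipschitz. Let $\Xi=\chi(\lambda\hat s+z\cdot x)$. By Claim~\ref{clm:single} and Cauchy--Schwarz,
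\[
\sum_{\text{leaves }I}B_IW_I\le C\,\E[\Xi\log(2/q(s))]\le C\sqrt{\E[\Xi]\cdot\E[\Xi\log^2(2/q(s))]} .
\]
By \eqref{eq:round} and the bounded density of $w\cdot x$, we have $\E[\Xi]\le\E\,\chi(w\cdot x)+C\le C$. Integrating first over $e'\cdot x$ and then using Claim~\ref{clm:slices}(c), we get
\[
\E[\Xi\log^2(2/q(s))]\le\frac2\beta\int\bar\omega\log^2(2/q)\le\frac C\beta .
\]
So the leaves contribute at most $C/\sqrt\beta\le C/\sqrt{\bar\lambda\beta}$. This proves \eqref{eq:flux}, and with it Theorem~\ref{thm:witness}. \qed

\section{Pseudocode and analysis of FitFeatures}\label{app:features}

Let $x_1,\dots,x_n\in\R^d$. A \emph{feature tuple} is a tuple $P=(P_1,\dots,P_n)$ of polynomials of degree at most $k$ with $P_i(0)=1$. We want $P_i(v)$ to approximate $\exp(\ii v\cdot x_i/\eps)$. Define the \emph{residuals} and their size by
\[
R_i(t,v)=\frac{\partial}{\partial t}P_i(tv)-\frac\ii\eps\,(v\cdot x_i)\,P_i(tv),\qquad
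\res(P)^2=\sup_{\pE}\ \frac1n\sum_i\int_0^1\pE|R_i(t,v)|^2\,dt .
\]
The function $\res$ is convex in the coefficients of $P$.\footnote{The convex programs in Algorithms~\ref{alg:features} and~\ref{alg:direction} have separation oracles that are semidefinite programs of size $d^{O(k)}$. The solutions we exhibit satisfy the inequality constraints with a factor of two to spare, and have norm $n^{O(k)}$ when $\max_i|x_i|\le n$. We also allow additive error $\eta$ in the objective. So the ellipsoid method, run in a ball of radius $n^{O(k)}$, solves both programs in time $\poly(n)$. We otherwise ignore numerical precision.}

\begin{algorithm}[ht]
\caption{$\textsc{FitFeatures}(x_1,\dots,x_n)$}\label{alg:features}
\begin{algorithmic}[1]
\State \textbf{Input:} points $x_1,\dots,x_n\in\R^d$
\State \textbf{Output:} a feature tuple, or $\bot$
\State Search for a feature tuple $P$ with $\res(P)\le\eta$.
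\State \Return $P$ if one is found, and $\bot$ otherwise.
\end{algorithmic}
\end{algorithm}

\subsection{Small residuals determine the features}

\begin{claim}[Stability]\label{clm:stable}
Let $P$ and $P^*$ be feature tuples. For every pseudo-expectation $\pE$ and every point $v$ with $|v|\le1$,
\begin{align*}
\Bigl(\frac1n\sum_i\|P_i-P_i^*\|_{\pE}^2\Bigr)^{1/2}&\le\res(P)+\res(P^*),\\
\Bigl(\frac1n\sum_i|P_i(v)-\ee^{\ii v\cdot x_i/\eps}|^2\Bigr)^{1/2}&\le\res(P).
\end{align*}
\end{claim}

\begin{proof}
Put $Q_i(t,v)=P_i(tv)-P_i^*(tv)$. Then $\partial_tQ_i=\frac\ii\eps(v\cdot x_i)Q_i+R_i-R_i^*$. The multiplier $\frac\ii\eps(v\cdot x_i)$ is purely imaginary, so we have the polynomial identity
\[
\partial_t|Q_i|^2=2\operatorname{Re}\bigl(\overline{Q_i}\,(R_i-R_i^*)\bigr).
\]
Let $D(t)=\frac1n\sum_i\pE|Q_i|^2$ and $J(t)^2=\frac1n\sum_i\pE|R_i-R_i^*|^2$. Then $D(0)=0$ and $D'\le2J\sqrt D$. Hence
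\[
\sqrt{D(1)}\le\int_0^1J\le\Bigl(\int_0^1J^2\Bigr)^{1/2}\le\res(P)+\res(P^*).
\]
For the second bound, repeat the argument with $\pE$ equal to evaluation at $v$, and with $P_i^*$ replaced by the plane wave itself, whose residual is zero.
\end{proof}

\subsection{The subgaussian part of a log-concave vector}

\begin{lemma}[Decomposition]\label{lem:LZ}
For every $T>0$ there is a $1$-Lipschitz map $Z:\R^d\to\R^d$ such that $\E[Z(x)Z(x)^T]\preceq3\ee^{-cT}I$ and
\[
\E\,\Phi\bigl(x-\E x-Z(x)\bigr)\le\E\,\Phi\bigl(\sqrt{2T}\,G\bigr)
\]
for every convex $\Phi:\R^d\to[0,\infty)$, where $G\sim\mathcal N(0,I)$.
\end{lemma}

\begin{proof}
Translate so that $\E x=0$. First suppose that $x$ has covariance at most $3I$ and density $\ee^{-V}$, where $V$ is smooth and convex and $\nabla V$ is Lipschitz. Consider the stationary Langevin diffusion
\[
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0\sim\mu,
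\]
where $W_t$ is a standard Brownian motion. This process is reversible; see \cite{BGL14} for its standard properties. Define $Z(x)=\E[X_T\mid X_0=x]$.

Since $V$ is convex, the distance between two solutions driven by the same Brownian motion never increases. So $Z$ is $1$-Lipschitz. We have $\E Z=0$ by stationarity. The Poincar\'e inequality of Fact~\ref{fact:kls} gives exponential decay of variance along the semigroup, so $\Var(\theta\cdot Z)\le\ee^{-cT}\Var(\theta\cdot x)$ for every $\theta$.

Following \cite{LZ88}, put
\[
N_1=X_T-X_0+\int_0^T\nabla V(X_t)\,dt,\qquad N_2=X_0-X_T+\int_0^T\nabla V(X_t)\,dt .
\]
The vector $N_1=\sqrt2\,W_T$ has law $\mathcal N(0,2TI)$. So does $N_2$, since it is the same functional of the reversed path. Moreover,
\[
X_0-Z(X_0)=\E\bigl[\tfrac12N_2+\tfrac12(-N_1)\bigm|X_0\bigr].
\]
Jensen's inequality now gives the bound for $\Phi$.

In general, apply this argument to $x+G/j$ for $j=1,2,\dots$, with $G$ independent of $x$. Its potential $V_j$ is smooth and satisfies $0\preceq\nabla^2V_j\preceq j^2I$. The resulting maps $Z_j$ are $1$-Lipschitz and have mean zero, so the values $Z_j(0)$ are bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a $1$-Lipschitz map $Z$. Along it, $Z_j(x+G/j)\to Z(x)$ pointwise. Both inequalities pass to the limit by Fatou's lemma.
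\end{proof}

\begin{corollary}[Certified moments]\label{cor:moments}
There is a $1$-Lipschitz map $Z$ with $\E[ZZ^T]\preceq(\eps\eta/10)^2I$ such that $Y(x)=x-Z(x)$ has the following property. For every pseudo-expectation and every $1\le j\le2k+2$,
\[
\E\,\pE(v\cdot Y)^{2j}\le(Mj)^j\qquad\text{and}\qquad\E\,\pE(v\cdot Z)^4\le C .
\]
\end{corollary}

\begin{proof}
The function $\Phi(a)=\pE(v\cdot a)^{2j}$ is nonnegative. It is convex, since its second derivative in a direction $u$ is $2j(2j-1)\pE[(v\cdot a)^{2j-2}(v\cdot u)^2]\ge0$. It is homogeneous and $\Phi(\E x)\le1$, so $\Phi(Y)\le4^j(1+\Phi(Y-\E x))$. It therefore suffices to bound $\E\,\Phi(Y-\E x)$.

If $M=C_0\kappa^2$, take $Z=0$ and apply Fact~\ref{fact:dhpt}. Otherwise apply Lemma~\ref{lem:LZ} with $T=C\log(1/\eps)$. This gives the bound on $\E[ZZ^T]$, and
\[
\E\,\Phi(Y-\E x)\le(2T)^j\,(2j-1)!!\;\pE|v|^{2j}\le(4Tj)^j .
\]
In both cases the first inequality follows when $C_0$ is large enough.

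For the second inequality we argue as in \cite{KS17}. Let $\Sigma=\E[ZZ^T]\preceq I$. For a symmetric matrix $A$, Fact~\ref{fact:kls} and the Lipschitz property give $\Var(Z^TAZ)\le C\,\E|AZ|^2\le C\|A\|_F^2$. So $C\|A\|_F^2-\Var(Z^TAZ)$ is a nonnegative quadratic form in $A$, and hence a sum of squares of linear forms. Substituting $A=vv^T$ yields
\[
\E\,\pE(v\cdot Z)^4\le C\,\pE|v|^4+\pE(v^T\Sigma v)^2\le C+1 .
\]
The last step holds because $|v|^4-(v^T\Sigma v)^2=(|v|^2-v^T\Sigma v)(|v|^2+v^T\Sigma v)$ is a sum of squares.
\end{proof}

\subsection{A feasible feature tuple}

Fix $Y$ and $Z$ from Corollary~\ref{cor:moments}. They are used only in the analysis. Let $\exp_k(a)=\sum_{j\le k}a^j/j!$. For a point $x$, define the following polynomials in $v$:
\[
b=v\cdot Y(x)/\eps,\qquad b_j=b^j/j!,\qquad P^*_x=\exp_k(\ii b).
\]
Let $R_x^*$ be the residual of $P_x^*$ at the point $x$.

\begin{claim}[Population bounds]\label{clm:population}
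For every pseudo-expectation and every $t\in[0,1]$,
\[
\E\,\pE|R_x^*(t,v)|^2\le\eta^2/8,\qquad\E\,\pE|P_x^*|^2\le3,\qquad\E\,\pE[b_k^2]\le\eta^2/8 .
\]
\end{claim}

\begin{proof}
Let $j\in\{k,k+1\}$ and $m\in\{1,2\}$. By Corollary~\ref{cor:moments}, the bound $j!\ge(j/\ee)^j$ and the choice of $k$,
\begin{equation}\label{eq:taylor}
\E\,\pE[b_j^{2m}]\le\Bigl(\frac{\ee^2Mm}{\eps^2j}\Bigr)^{jm}\le16^{-km}.
\end{equation}
As $k\ge\eps^{-2}$, this gives the third bound.

By Taylor's theorem, $|\exp_k(\ii tb)|^2\le2+2b_{k+1}^2$ for every real value of $b$. A nonnegative univariate polynomial is a sum of squares. So this inequality holds under $\pE$, and it still holds after multiplication by $(v\cdot Z)^2$. Taking $t=1$ gives the second bound.

Since $x=Y+Z$, differentiation gives
\[
R_x^*(t,v)=-\ii^{k+1}t^k(k+1)\,b_{k+1}-\frac\ii\eps\,(v\cdot Z)\exp_k(\ii tb).
\]
Consequently,
\[
\E\,\pE|R_x^*|^2\le2(k+1)^2\,\E\,\pE[b_{k+1}^2]+\frac4{\eps^2}\,\E\,\pE(v\cdot Z)^2+\frac4{\eps^2}\,\E\,\pE[(v\cdot Z)^2b_{k+1}^2].
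\]
The middle term is at most $\eta^2/25$. By \eqref{eq:taylor}, Cauchy--Schwarz and Corollary~\ref{cor:moments}, the other two terms sum to at most $C(k^2+\eps^{-2})16^{-k}\le\eta^2/25$.
\end{proof}

\section{Pseudocode and analysis of FindDirection}\label{app:direction}

\begin{algorithm}[ht]
\caption{$\textsc{FindDirection}(\mcD,e,I)$}\label{alg:direction}
\begin{algorithmic}[1]
\State \textbf{Input:} sample access to $\mcD$, a unit vector $e$, a cell $I$ with its event $A_I$ and exponent $p$
\State \textbf{Output:} a unit vector (return $e$ if any step fails or is undefined)
\State Draw samples $(x_1,y_1),\dots,(x_n,y_n)$.
\State Let $\hat\pi$ be the fraction of the samples with $e\cdot x_i\in I$ that lie in $A_I$.
\State $\hat a_i\gets\Ind[(x_i,y_i)\in A_I]-\hat\pi\,\Ind[e\cdot x_i\in I]$ for each $i$.
\State $P\gets\textsc{FitFeatures}(x_1,\dots,x_n)$. \hfill(See Algorithm~\ref{alg:features})
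\State Solve the following convex program up to additive error $\eta$:
\begin{itemize}
\item Domain: $u_1,\dots,u_n\in\R^d$, with $u_i=0$ whenever $e\cdot x_i\notin I$.
\item Minimize: $\|u\|_p$.
\item Constraint: $\sup_{\pE}\bigl\|\frac1n\sum_i(\hat a_i-\frac\ii\eps\,u_i\cdot v)P_i\bigr\|_{\pE}\le\eta/\eps^3$.
\end{itemize}
\State \Return $u_i/|u_i|$ for a uniformly random $i\in[n]$.
\end{algorithmic}
\end{algorithm}

The algorithm runs in time $\poly(n)=(d/\eps)^{O(M/\eps^2)}$. To prove correctness, fix $e,I,z,\gamma$ as in Theorem~\ref{thm:direction}. Let $g$ be the admissible function from Definition~\ref{def:witness}, and put $W=\|\Ind_I\,g'(z\cdot x)\|_{p'}$. None of these depend on the sample. By Claim~\ref{clm:single}, we have $10B_I+\eta\le1/\eps$.

\subsection{A population flow}

By Definition~\ref{def:B}, the map $\Ind_I\nabla f\mapsto\E[a_If]$ is a well-defined linear functional of norm $B_I$ on a subspace of $L^{p'}(\mu;\R^d)$. By the Hahn--Banach theorem and $L^p$ duality, there is a vector field $U$ with $\|U\|_p\le B_I$ that vanishes when $e\cdot x\notin I$ and satisfies
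\begin{equation}\label{eq:flow}
\E[a_If]=\E[U\cdot\nabla f]\qquad\text{for all test functions }f .
\end{equation}
Let $u^*(x)=DY(x)\,U(x)$, where the Jacobian $DY$ exists almost everywhere. Since $Y$ is $2$-Lipschitz, $|u^*|\le2|U|$. Define the random polynomial
\[
Q_{x,y}=a_I\exp_k(\ii b)-\frac\ii\eps\,(u^*(x)\cdot v)\exp_{k-1}(\ii b).
\]
For fixed $v$, apply \eqref{eq:flow} to the real and imaginary parts of $x\mapsto P_x^*(v)$. This shows that $\E[Q_{x,y}]$ is the zero polynomial.

\subsection{Representative samples}

Write $P_i^*=P^*_{x_i}$, $u_i^*=u^*(x_i)$, $a_i=a_I(x_i,y_i)$ and $Q_i=Q_{x_i,y_i}$. Let $b_{k,i}$ be $b_k$ at the point $x_i$. Let $\widehat W$ be the empirical version of $W$.

\begin{claim}[Properties of the sample]\label{clm:sample}
With probability at least $1/2$, we have $\max_i|x_i|\le n$ and all of the following hold.
\begin{itemize}
\item[(a)] $\res(P^*)\le\eta/2$. Also, for every pseudo-expectation,
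\[
\frac1n\sum_i\|P_i^*\|_{\pE}^2\le4,\qquad\frac1n\sum_i\|b_{k,i}\|_{\pE}^2\le\eta^2,\qquad\Bigl\|\frac1n\sum_iQ_i\Bigr\|_{\pE}\le\eta .
\]
\item[(b)] $\|u^*\|_p\le10B_I$, where the norm is taken over the sample.
\item[(c)] $|\hat\pi-\pi_I|\le\eta$, \ $\widehat W\le W+\eta$, \ $\frac1n\sum_i|z\cdot x_i|\le1/\eps$, and
\[
\Bigl|\frac1n\sum_i\hat a_i\,g(z\cdot x_i)-\E[a_I\,g(z\cdot x)]\Bigr|\le2\eta .
\]
\end{itemize}
\end{claim}

\begin{proof}
(a) Consider the four random polynomials $\int_0^1|R_x^*|^2dt$, $|P_x^*|^2$, $b_k^2$ and $Q_{x,y}$. Each has degree at most $2k+2$, and so has $d^{O(k)}$ coefficients. Since $Z$ is $1$-Lipschitz and $\E|Z|^2\le d$, we have $|Z(x)|\le|x|+C\sqrt d$. So every coefficient is bounded in absolute value by
\[
(d/\eps)^{O(k)}\,(1+|U(x)|)\,(1+|x|)^{2k+2}.
\]
We have $\|U\|_2\le1/\eps$, and the exponential tails of $\mu$ give $\E|x|^j\le(Cj\sqrt d)^j$. By H\"older's inequality, every coefficient has $L^{3/2}$ norm at most $(d/\eps)^{O(k)}$.

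For independent centered real variables $\xi_i$, the inequality of von Bahr and Esseen \cite{vBE65} states that $\E|\sum_i\xi_i|^{3/2}\le2\sum_i\E|\xi_i|^{3/2}$. It shows that the empirical mean of each of the four polynomials differs from its expectation by at most $(d/\eps)^{O(k)}n^{-1/3}$, in expected $\ell_1$ norm of the coefficients. For $C_2$ large, all four differences are at most $\eta^2/8$ with probability $0.99$. Part (a) now follows from Claim~\ref{clm:population} and $\E[Q_{x,y}]=0$.

(b) For $p=\infty$ this holds almost surely. For $p=2$ we have $\E\|u^*\|_2^2\le4B_I^2$, so it holds with probability at least $0.96$ by Markov's inequality.

(c) Recall that $\mu(I)\ge\eps^4/4$, $|g|\le1$, $|g'|\le2/\eps$ and $\E(z\cdot x)^2\le3$. By Chebyshev's inequality, all four bounds hold with probability $0.99$.

Finally, $\Pr[\max_i|x_i|>n]\le\E|x|^2/n\le0.01$. A union bound completes the proof.
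\end{proof}

From now on, assume that the conclusions of Claim~\ref{clm:sample} hold. Then \textsc{FitFeatures} returns a tuple $P$ with $\res(P)\le\eta$.

\subsection{Feasibility of the flow program}

\begin{claim}[The population flow is feasible]\label{clm:feasible}
The vectors $u_i^*$ are feasible for the program in Algorithm~\ref{alg:direction}. Hence the computed solution satisfies $\|u\|_2\le\|u\|_p\le10B_I+\eta\le1/\eps$.
\end{claim}

\begin{proof}
The vectors $u_i^*$ vanish outside the slab. The polynomial in the constraint splits as
\begin{multline*}
\frac1n\sum_i\Bigl(\hat a_i-\frac\ii\eps\,u_i^*\cdot v\Bigr)P_i
=\frac1n\sum_i\Bigl(\hat a_i-\frac\ii\eps\,u_i^*\cdot v\Bigr)(P_i-P_i^*)+\frac1n\sum_i(\hat a_i-a_i)P_i^*\\
-\frac1n\sum_i\frac{\ii^{k+1}}\eps\,(u_i^*\cdot v)\,b_{k,i}+\frac1n\sum_iQ_i .
\end{multline*}
Fix a pseudo-expectation, and recall that $\|u^*\|_2\le1/\eps$. By \eqref{eq:mult} and Claim~\ref{clm:stable}, the first term has seminorm at most $2\eta(1+\eps^{-2})$. By \eqref{eq:mult} and Claim~\ref{clm:sample}, the other three have seminorms at most $2\eta$, $\eta(1+\eps^{-2})$ and $\eta$. The total is at most $\eta/(2\eps^3)$.
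\end{proof}

\subsection{Proof of Theorem~\ref{thm:direction}}

We first show that the computed vectors satisfy an empirical version of \eqref{eq:flow} for the function $g(z\cdot x)$. For $|\xi|\le1/\eps$, put
\[
\Psi(\xi)=\frac1n\sum_i(\hat a_i-\ii\xi\,u_i\cdot z)\,\ee^{\ii\xi z\cdot x_i}.
\]
Evaluate the constraint of the program at the point $v=\eps\xi z$, which lies in the unit ball. The second bound of Claim~\ref{clm:stable} and Cauchy--Schwarz then give
\[
|\Psi(\xi)|\le\eta/\eps^3+(1+\eps^{-2})\eta\le2\eta/\eps^3 .
\]
Since $\sum_i\hat a_i=0$, we also have
\[
|\Psi(\xi)|\le|\xi|\cdot\frac1n\sum_i\bigl(|z\cdot x_i|+|u_i|\bigr)\le2|\xi|/\eps .
\]
The geometric mean of these two bounds gives $|\Psi(\xi)|\le2\eps^{-2}\sqrt{\eta|\xi|}$.

As $g$ is admissible, $g(\tau)-g(0)=\int_{-1/\eps}^{1/\eps}\varphi(\xi)\frac{\ee^{\ii\xi\tau}-1}{\ii\xi}\,d\xi$. Using $\sum_i\hat a_i=0$ again, we obtain
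\begin{equation}\label{eq:empflow}
\Bigl|\frac1n\sum_i\hat a_i\,g(z\cdot x_i)-\frac1n\sum_i(u_i\cdot z)\,g'(z\cdot x_i)\Bigr|
=\Bigl|\int_{-1/\eps}^{1/\eps}\varphi(\xi)\frac{\Psi(\xi)}{\ii\xi}\,d\xi\Bigr|\le8\sqrt\eta\,\eps^{-5/2}\le\eps^7 .
\end{equation}

Call an index $i$ \emph{useful} if $|u_i\cdot z|>\gamma|u_i|$. Suppose, for a contradiction, that at most $\eta n$ indices are useful. We bound $\frac1n\sum_i|u_i\cdot z|\,|g'(z\cdot x_i)|$ in two parts.
\begin{itemize}
\item By Cauchy--Schwarz, the useful indices contribute at most $\sqrt\eta\,\|u\|_2\cdot2/\eps\le2\eps^8$.
\item The vectors $u_i$ vanish outside the slab. So by H\"older's inequality, the other indices contribute at most
\[
\gamma\|u\|_p\widehat W\le\gamma(10B_I+\eta)(W+\eta)\le10\gamma B_IW+3\eta/\eps .
\]
\end{itemize}
Combining these bounds with \eqref{eq:empflow} and Claim~\ref{clm:sample}(c) gives
\[
|\E[a_I\,g(z\cdot x)]|\le10\gamma B_IW+\eps^6 ,
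\]
which contradicts the choice of $g$.

So, with probability at least $1/2$ over the sample, more than $\eta n$ indices are useful. The algorithm therefore picks a useful index with probability at least $\eta/2=\eps^{20}/2$. In that case $u_i\ne0$, and the returned unit vector $u$ satisfies $|u\cdot z|>\gamma$. \qed

\end{document}
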